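# Weierstrass elliptic function solutions of coupled Riccati equations and a complete expansion method for KdV type equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all systems of two coupled Riccati equations, that is, all planar quadratic systems, which have a doubly periodic solution. They form four families, whose elliptic solutions have orders 3, 4, 5 and 6. We then prove that an elliptic solution of any planar polynomial system of degree $d$ has order at most $414(d-1)$, whatever the coefficients, and give a similar bound for rational systems. The linear growth in $d$ is optimal. The bound yields a finite expansion method which finds every elliptic traveling wave of the KdV equation and of any equation whose traveling waves obey such a system.

## 1 Introduction

Many direct methods for nonlinear evolution equations expand a traveling wave in the solutions of an auxiliary system. A common choice, introduced by Conte and Musette [1], is the pair of projective Riccati equations
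$$F'=pFG,\qquad G'=q+pG^2-rF. \tag{1}$$
Sirendaoreji [2] gave two further solutions of (1) in terms of $\wp(\xi,g_2,g_3)$ and built on them an expansion method, which was applied to the KdV equation. The invariants in [2] are $g_2=p^2q^2/12$ and $g_3=p^3q^3/216$. Hence $g_2^3=27g_3^2$, and these solutions are not doubly periodic. This is unavoidable, because $Y=1/F$ satisfies the linear equation $Y''+pqY=pr$. We therefore ask which planar systems do have elliptic solutions, and how long an expansion must be to find all of them.

The subequation method [3] and the Laurent series method [4] find the elliptic solutions once the number of poles in a period parallelogram is bounded. Eremenko's argument [5] gives such a bound when the equation has finitely many Laurent series. It fails when a Laurent series has a free coefficient, and additional arguments have been found for particular classes of equations [6, 7]. Guillot's theorem on single-valued solutions of vector fields on surfaces [8] does not cover elliptic solutions, since their trajectories are algebraic curves.

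Bounding the degree of such curves is the Poincaré problem. Pereira and Svaldi [9] bound the degree of the general leaf of a non-isotrivial fibration of genus at least two. In genus one, Lins Neto [10] found foliations of fixed degree with invariant curves of unbounded degree. We show that a bound does exist when the curve is parametrized by an elliptic solution. No assumption is made on Laurent series, singular points, first integrals or the Kodaira dimension of the foliation. We know of no earlier bound of this kind.

Section 2 classifies the quadratic systems. Section 3 proves the general bound and states the method. Section 4 treats KdV type equations, and Section 5 discusses the limits of the results.

## 2 Weierstrass elliptic function solutions of coupled Riccati equations

All coefficients are complex. An *elliptic solution* is a nonconstant meromorphic solution $(F(\xi),G(\xi))$ whose periods form a lattice $\Lambda$ of rank two. Its *order* $N$ is the number of poles in $\mathbb C/\Lambda$, with multiplicity, of a generic linear combination of $F$ and $G$.

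**Theorem 1.** *A planar quadratic system has an elliptic solution if and only if an affine change of the unknowns brings it to one of the following forms.*

| | System | Condition | $N$ |
|---|---|---|---|
| I | $F'=H_G,\quad G'=-H_F$ | some level curve of $H$ is a smooth projective cubic | 3 |
| II | $F'=FG,\quad G'=-G^2+aF^2+bF+c$ | $(a,b)\ne(0,0)$ | 4 |
| III | $F'=FG,\quad G'=-\frac14G^2+F+c$ | none | 5 |
| IV | $F'=FG,\quad G'=-G^2-(F+e)G+F^2+3eF+c$ | $e(c-2e^2)=0$ | 6 |

*Every elliptic solution has the order shown.*

The equations used to integrate these systems are classical [11], and the homogeneous cases go back to Garnier (see [12]). The point of the theorem is that a single elliptic solution forces one of these forms.

We first list the solutions, which proves sufficiency and gives the orders. Consider
$$u''=-uu'+u^3+Eu. \tag{2}$$
The function $\varphi=(u'+u^2)/6+E/12$ satisfies $\varphi'=u(\varphi+E/12)$ and $\varphi''=6\varphi^2-E^2/24$. A scalar Riccati equation with constant coefficients has no elliptic solution, so $\varphi$ is nonconstant when $u$ is elliptic. Up to translation, the elliptic solutions of (2) are therefore
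$$u=\frac{12\wp'}{12\wp+E},\qquad g_2=\frac{E^2}{12},\qquad g_3\text{ arbitrary with }27g_3^2\ne g_2^3. \tag{3}$$
Each has three simple poles, with residues $-2,1,1$.

- In family I, the form $dF/H_G$ is holomorphic on a smooth cubic level curve, so the solution on that curve is elliptic. No other level curve has a component of genus one. Thus $N=3$.
- In family II, $G=F'/F$ and $F'^2=\frac a2F^4+\frac{2b}3F^3+cF^2+h$. The solution is elliptic exactly when the right side has simple roots. The trajectory is then an irreducible quartic, so $N=4$.
- In family III, $G=-2u$ and $F=u^2-2u'-c$, where $E=-c$. The pole orders of the pair are $1,2,2$, so $N=5$.
- In family IV, $F=u-e$ and $G=u'/(u-e)$, where $E=c-3e^2$. Since $e$ is an equilibrium of (2), the three zeros of $F$ are simple, so $N=6$.

For necessity we use two facts. The residues of an elliptic function sum to zero, and two poles with the same Laurent series differ by a period.

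**Lemma 1.** *Suppose that $x''=(Ax+B)x'+c_3x^3+c_2x^2+c_1x+c_0$ has an elliptic solution. Then either $A=B=0$, or an affine change of $x$ turns the equation into (2).*

*Proof.* If $A=c_3=0$, we may scale to $c_2=6$. At every pole $x=\xi^{-2}+(B/5)\xi^{-1}+\cdots$, so $B=0$.

Otherwise all poles are simple. Write $x=r/\xi+x_0+x_1\xi+\cdots$. Then $c_3r^2-Ar-2=0$, and $x_{j-1}$ is determined by the preceding coefficients unless $j=4+Ar$. Two roots $r_1,r_2$ must occur, say $n_1$ and $n_2$ times, with $n_1r_1+n_2r_2=0$. Hence
$$4+Ar_1=2-2r_1/r_2=2+2n_2/n_1 .$$
This number is an integer if $n_1=1$. It is also an integer if $n_1\ge2$, because two different series then exist. By symmetry $2n_1/n_2$ is an integer too. We may thus assume $n_1=n_2$ or $n_1=2n_2$.

If $n_1=n_2$, then $A=0$. Normalize to $c_3=2$, $c_2=0$. The residue of $x^2$ is $B/3$ at every pole, so $B=0$.

If $n_1=2n_2$, normalize to $r_1=1$, $r_2=-2$, $B=0$. Then $A=-1$, $c_3=1$ and $x_0=-c_2r/(1+3r)$. The residues of $x^2$ sum to $3n_2c_2/5$, so $c_2=0$. For $r=1$ the constant terms give $2x_2=2x_2+c_0$, so $c_0=0$. ∎

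*Proof of necessity in Theorem 1.* Let $\mathbf q:\mathbb C^2\to\mathbb C^2$ be the quadratic part of the system, and let $v$ be the leading coefficient vector at a pole. Either $\mathbf q(v)=0$, or the pole is simple and $\mathbf q(v)=-v$.

(1) Suppose $\mathbf q(v)=0$ at some pole. Choose linear coordinates $(x,y)$ with $v=(0,1)$, so that $\mathbf q=(ax^2+bxy,\ cx^2+dxy)$. Since $y'/y$ has a pole, so does $x$. Hence $y$ has a pole of order at least two. Since $x'/x$ has only a simple pole, $b=0$.

The equation for $x'$ must contain $y$, as it would otherwise be a Riccati equation. After an affine change of $y$,
$$x'=y+ax^2,\qquad y'=dxy+By+(\text{a quadratic polynomial in }x).$$
Lemma 1 applies with $A=2a+d$ and $c_3=-ad$. If $A=B=0$, the divergence vanishes and we have family I.

Otherwise we may assume that $x$ satisfies (2). Then $(a,d)=(-1,1)$ or $(\frac12,-2)$, and $y'=x(d\,y+E)$. Putting $F=d\,y+E$ and $G=d\,x$ gives $F'=FG$ and $G'=(a/d)G^2+F-E$. This is family II or III.

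(2) Suppose $\mathbf q(v)=-v$ at every pole. Distinct residue vectors are then not proportional, so at least three occur. If more than three occurred, the cubic form $v\wedge\mathbf q(v)$ would vanish identically. Then $\mathbf q(v)=\ell(v)v$ for a linear form $\ell$ equal to $-1$ on every residue vector, which is impossible.

So exactly three vectors $v_i$ occur, $n_i$ times each, and $\sum n_iv_i=0$. In the basis $v_1,v_2$,
$$\mathbf q=(-x^2+bxy,\ -y^2+dxy),\qquad b=(n_1+n_3)/n_2 .$$
The Jacobian matrix of $\mathbf q$ at $v_2$ has eigenvalues $b$ and $-2$. The Laurent series with residue $v_2$ is thus unique unless $b$ is an integer. As in Lemma 1, $b$ must be an integer. By symmetry each $n_i$ divides $n_1+n_2+n_3$. Hence all $n_i$ are equal, or one of them is the sum of the other two.

If all $n_i$ are equal, take the residue vectors to be $(\zeta,\zeta^2)$ with $\zeta^3=1$. After a translation,
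$$x'=-y^2+\alpha x+\alpha_0,\qquad y'=-x^2+\beta y+\beta_0 .$$
The residue of $xy$ is $(\alpha+\beta)/2$ at every pole. So $\alpha+\beta=0$, which gives family I.

In the remaining case we may assume $b=1$. An affine change gives $x'=xy+\kappa$, with $v_2=(0,1)$. At a pole with residue $v_2$ we get $x=x_1\xi+\cdots$ and $x_1=x_1+\kappa$, so $\kappa=0$. The system is now
$$F'=FG,\qquad G'=-G^2+(AF+B)G+R(F),\qquad \deg R\le2 .$$
Thus $F''=(AF+B)F'+FR(F)$, and Lemma 1 gives family II or IV. ∎

## 3 The order bound and the complete expansion method

Consider the system
$$F'=\frac{P(F,G)}{T(F,G)},\qquad G'=\frac{Q(F,G)}{T(F,G)}, \tag{4}$$
where $P,Q,T$ are polynomials. Solutions are required to satisfy $T(F,G)\not\equiv0$. Put
$$d=\max(\deg P,\deg Q),\qquad \delta=\max(2\deg T,\ d+\deg T-1).$$

**Theorem 2.** *Every elliptic solution of (4) has order $N\le414\,\delta$. In particular, $N\le414(d-1)$ for a polynomial system of degree $d$.*

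We construct a nef divisor on the polar curve of the vector field and compare it with the trajectory. The study of the polar curve follows the viewpoint of Guillot and Rebelo [8, 13]. The twigs below are analogues of the chains in McQuillan's theory of foliations (see [14]). Adjoint divisors were used for degree bounds in [9]. We use the standard theory of surfaces freely, including Riemann–Roch, the Hodge index theorem and the cone theorem.

### 3.1 The polar divisor

Fix an elliptic solution, and let $X$ be the vector field (4). By uniqueness for differential equations, the map $\mathbb C/\Lambda\to\mathbb P^2$ is an injective immersion wherever $X$ is holomorphic. Its image therefore has degree $N$.

On a smooth projective surface $S$ birational to $\mathbb P^2$, write $C$ for the transform of this curve, $B$ for the reduced polar curve of $X$, and $K$ for the canonical class. The same uniqueness argument shows that $C$ is smooth outside $B$. Call $S$ *admissible* if $B+C$ has simple normal crossings. In that case $C=\mathbb C/\Lambda$ and $X|_C=d/d\xi$. Blow-ups of $\mathbb P^2$ give an admissible surface $S_0$.

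Let $B_i=\{x=0\}$ be a component of $B$ along which $X$ has a pole of order $\ell$. If $x^\ell X$ is tangent to $B_i$, call $B_i$ *invariant* and put $a_i=\ell$. Otherwise call it *transversal* and put $a_i=\ell+1$. Define
$$\Delta=\sum a_iB_i,\qquad t_i=\Delta\cdot B_i .$$
The *contacts* of a union of components of $B$ are the points where it meets the rest of $B+C$. Let $\nu_i$ be the number of contacts of $B_i$, and let $p_i$ be its genus.

Let $H$ be the pull-back of a line to $S_0$. If the line at infinity is polar, its coefficient in $\Delta$ is at most $d-\deg T-1$. The affine polar curves contribute degree at most $2\deg T$. So on $S_0$,
$$H\cdot C=N,\qquad H\cdot K=-3,\qquad H\cdot\Delta\le\delta. \tag{5}$$

**Lemma 2.** *On an admissible surface:*

(i) *every compact irreducible curve other than $C$ which meets $C$ also meets $B$;*

(ii) *$h^0(K+C-\Delta)=0$, and $B\ne\emptyset$.*

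*Proof.* Since $S$ is rational, $H^0(K+C)\cong H^0(K_C)$. This space is spanned by a 2-form $\Omega$ with residue $d\xi$. The 1-form $\eta=i_X\Omega$ is holomorphic outside $B\cup C$.

Near a point of $C\setminus B$, choose coordinates with $X=\partial_\xi$ and $C=\{y=0\}$. Then $\eta=-f\,dy/y$ with $f|_C=1$. A curve violating (i) would contradict the residue theorem for $\eta$.

If $\Omega$ vanished along $\Delta$, or if $B$ were empty, then $\eta$ would have no poles outside $C$. A general hyperplane section would give the same contradiction. ∎

**Lemma 3.** *On an admissible surface:*

(i) *If $B_i$ is invariant, then $t_i\ge 2p_i-2+\nu_i=(K+B+C)\cdot B_i$. We call $B_i$ tight if equality holds.*

(ii) *If $B_i$ is transversal, then $t_i$ is at least the number of its contacts with $C$ and with other transversal components.*

(iii) *A negative definite tree of tight components has a contact which does not lie on a transversal component. If there is only one such contact and it lies on $C$, then $a_i=1$ for the component through it.*

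*Proof.* The field $X$ is a holomorphic section of $T_S(-\log(B+C))\otimes\mathcal O(\Delta)$ which vanishes identically on no $B_i$. At a contact of $B_i=\{x=0\}$ with $\{y=0\}$,
$$X=x^{-a_i}y^{-b}(\alpha\,x\partial_x+\beta\,y\partial_y),$$
where $\alpha,\beta$ are holomorphic, and $b=0$ if $\{y=0\}$ is $C$.

If $B_i$ is invariant, the tangential part is a nonzero section of a line bundle of degree $t_i+2-2p_i-\nu_i$ on $B_i$. This proves (i).

If $B_i$ is transversal, then $\beta|_{B_i}=0$, and $\alpha$ defines a nonzero section of $\mathcal O(\Delta)|_{B_i}$. It vanishes at the contact if $\{y=0\}$ is transversal. It also vanishes there if $\{y=0\}$ is $C$, because $X|_C=x^{1-a_i}\alpha\,\partial_x$ is holomorphic and $a_i\ge2$. This proves (ii).

For (iii) we use Camacho's tree argument [15]. On a tight component the tangential part has no zeros. The Camacho–Sad formula [16] then says that $B_i^2$ is the sum of the indices $\alpha(0)/\beta(0)$ over the contacts of $B_i$.

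At the intersection of two tight components the indices $\lambda_{ij}$ and $\lambda_{ji}$ are reciprocal. On a tree we can therefore choose $z_i\ne0$ with $z_j/z_i=-\lambda_{ij}$. If the indices at all contacts of the tree vanished, $\sum z_iB_i$ would lie in the kernel of its intersection matrix.

So $\alpha(0)\ne0$ at some contact. This contact is not on a transversal component. If it is on $C$, holomorphy of $X|_C$ gives $a_i=1$. ∎

Among the admissible surfaces $S$ with a birational morphism $\phi:S_0\to S$ satisfying $\phi^*\Delta_S\le\Delta_{S_0}$, we fix one of least Picard number.

**Lemma 4.** (i) *No connected component of $B$ is negative definite.*

(ii) *Let $B_i$ be rational with $t_i\le0$. Suppose that it meets another component of $B$ and has at most two contacts, lying on different curves. Then $B_i^2\le-2$.*

*Proof.* (i) By Grauert's criterion such a component contracts to a normal point. The field $X$ extends over this point by normality. It then lifts holomorphically to the minimal resolution, as every vector field on a normal surface germ does [17]. This resolution is obtained from $S$ by contracting $(-1)$-curves in the component. At least one is contracted, since $X$ has poles there on $S$. The new surface is admissible, because $C$ is smooth where $X$ is holomorphic. Its divisor $\Delta$ pulls back to a part of $\Delta_S$. This contradicts minimality.

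(ii) We have $a_iB_i^2<t_i\le0$. If $B_i^2=-1$, contracting $B_i$ gives an admissible surface. Its divisor $\Delta$ pulls back to $\Delta_S+t_iB_i\le\Delta_S$, again contradicting minimality. ∎

### 3.2 A nef divisor

By Lemmas 3 and 4(i), a component $B_1$ with $t_1<0$ is invariant and rational, has $t_1=-1$, and has exactly one contact, which lies on another component of $B$. Starting from $B_1$, continue through invariant components which have $t_j=0$, $\nu_j=2$ and miss $C$. Call the maximal chain $B_1,\dots,B_k$ so obtained a *twig*, and call the next component its *root*.

The components of a twig are tight, and $b_j:=-B_j^2\ge2$. By Lemma 3(iii), the root is invariant. It has $t\ge1$, since otherwise the connected component of $B$ would be a chain of curves of self-intersection at most $-2$, contrary to Lemma 4(i). In particular, different twigs are disjoint.

For a twig put $D_{k+1}=0$, $D_k=1$, $D_{j-1}=b_jD_j-D_{j+1}$ and $r=D_0$. The $D_j$ decrease strictly. Hence $r\ge2$, with equality only for a single $(-2)$-curve.

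Let $n=6$ or $12$. Put $y_0=n$ and $y_{k+1}=0$, and consider integers $y_1,\dots,y_k$ with
$$0\le y_j\le\min(n,\lceil n/r\rceil D_j),\qquad b_jy_j\ge y_{j-1}+y_{j+1}. \tag{6}$$
The upper bounds themselves form a solution, since the second condition is preserved by taking minima. Choose a solution with least sum. For a connected component $\Theta$ of $B$, define
$$W_\Theta=n\sum_{B_i\subset\Theta}a_iB_i-\sum_{\text{twigs in }\Theta}\ \sum_jy_jB_j .$$
This divisor is integral, effective and nonzero.

**Lemma 5.** *$W_\Theta$ is nef if $n=12$, and also if $n=6$ and $\Theta$ meets $C$.*

*Proof.* By (6), only the roots need checking. A root carrying $w$ twigs has $t\ge\max(1,w-2)$. Its intersection with $W_\Theta$ is at least
$$nt-\sum\lceil n/r\rceil\ \ge\ n(t-w/2).$$
The right side is nonnegative unless $w=3$ and $t=1$. In that case $\Theta$ consists of the root and its three twigs and misses $C$, so $n=12$.

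The divisor $\sum_\Theta a_iB_i-\sum_{\text{twigs}}\sum_j(D_j/r)B_j$ has positive coefficients. It is orthogonal to the twigs, and its intersection with the root is $1-\sum1/r$. If this number were negative, $\Theta$ would be negative definite. So $\sum1/r\le1$. The ordered triple of values $r$ is then termwise at least $(2,3,6)$, $(2,4,4)$ or $(3,3,3)$. In each case $\sum\lceil12/r\rceil\le12$. ∎

### 3.3 Proof of Theorem 2 when $C$ misses $B$

Here $X$ is holomorphic and nonzero near $C$. The Camacho–Sad formula gives $C^2=0$, and hence $K\cdot C=0$.

Take $n=12$ and $W=\sum W_\Theta$. Since $W$ is nef and $W\cdot C=0$, it is numerically proportional to $C$. Thus $W\cdot B_i=0$ for all $i$, so every $B_i$ occurs in $W$. Its coefficient is at least $\max(1,12a_i-12)\ge a_i$. Therefore $W\ge\Delta$.

Lemma 2(ii) now gives $h^2(W-C)=h^0(K+C-W)=0$. Riemann–Roch gives $\chi(W-C)=1$. So $W-C$ is linearly equivalent to an effective divisor. Pulling back to $S_0$ and using (5), we get $N\le12\delta$.

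### 3.4 Proof of Theorem 2 when $C$ meets $B$

Choose $\Theta$ meeting $C$ and take $n=6$. Write $W=W_\Theta=\sum W_iB_i$ and $\sigma=W^2$.

**(1) The components of $\Theta$.** Let $B_i$ be invariant and outside the twigs. Suppose it carries $w$ twigs and has $v=\nu_i-w$ other contacts. Since $\Theta$ meets $C$, we have $v\ge1$, and
$$W\cdot B_i\ge6t_i-3w\ge3w+6v-12\ge3\nu_i-9 .$$
Call $B_i$ a *hub* if $W\cdot B_i>0$. For a hub,
$$W_i\ge6,\qquad \nu_i\le3\,W\cdot B_i. \tag{7}$$
If instead $W\cdot B_i=0$, then $B_i$ is rational and one of the following holds:

- $w=0$, $t_i=0$ and $v\le2$;
- $w=2$, $v=1$, $t_i=1$, and both twigs are single $(-2)$-curves.

In the second case call $B_i$ a *fork*. Its twigs occur in $W$ and are orthogonal to $W$.

Take the union of all components of these two kinds and of the twigs of the forks. Call its connected components *strings*. Since $\Theta$ meets $C$, each string is a tree with one or two contacts. A string with two contacts has no fork. A string with two contacts or with a fork consists of tight components.

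*Every string meets another component of $\Theta$.* Otherwise $\Theta$ is a string and $W\cdot B_i=0$ for all $i$. Lemma 3(i) gives
$$K\cdot W\le(\Delta-B-C)\cdot W=-C\cdot W<0 .$$
So $h^0(W)\ge2$. By the Hodge index theorem, the moving part of $|W|$ is numerically proportional to $W$. Its general member misses $B$ and meets $C$, contrary to Lemma 2(i).

It follows that strings are negative definite. By Lemma 3(iii), a string meeting a transversal component $\Gamma$ is of one of three kinds:

(a) it joins $\Gamma$ to a hub;

(b) it joins $\Gamma$ to $C$, and its component meeting $C$ has $a_i=1$;

(c) it has no fork and no other contact.

By Lemma 4(ii), strings of kind (c) and all strings meeting $C$ are chains of curves of self-intersection at most $-2$. Along a string meeting $C$, the equations $t_j=0$ show that the $a_j$ increase away from $C$, up to and including the adjacent component.

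**(2) Transversal components.** For a transversal component, $W\cdot B_i=6t_i$. Call it *idle* if $t_i=0$. An idle component meets neither $C$ nor another transversal component.

*Every idle component $\Gamma$ meets a hub or is joined to one by a string.* Suppose not. Then $\Theta$ consists of $\Gamma$ and strings of kinds (b) and (c). Contract these strings to cyclic quotient singularities. In the local smooth covers, the image $\bar\Gamma$ of $\Gamma$ is an axis $\{x=0\}$. There $X=x^{1-a}V$, where $V$ is holomorphic and $a$ is the coefficient of $\Gamma$ in $\Delta$.

The functions $V(x)|_{x=0}$ form a nonzero section of the orbifold line bundle $\mathcal O(a\bar\Gamma)|_{\bar\Gamma}$. Since $\Delta$ is orthogonal to the strings, the degree of this bundle is $a\bar\Gamma^2=\Delta\cdot\Gamma=0$. So $V$ is everywhere transverse to $\bar\Gamma$.

The problem $V(\tau)=x^{a-1}$, $\tau|_{x=0}=0$ therefore has a unique local solution, which is $x^a$ times a unit. The equation means $X(\tau)=1$, so the local solutions glue. They give a holomorphic function near $\Theta$ which vanishes exactly on $\Theta$. Its nearby level curves are compact, miss $B$ and meet $C$. This contradicts Lemma 2(i).

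We can thus assign to each idle component a contact of a hub, with different contacts for different components. The two statements in italics also show that $\Theta$ contains a hub or a transversal component which is not idle. Now $\sigma=\sum W_i\,(W\cdot B_i)$, and all terms are nonnegative. With (7) this gives
$$\sigma\ge6,\qquad \sum_{\text{hubs}}\nu_i\le\sigma/2. \tag{8}$$
Any other connected component of $B$ would be orthogonal to $W$, hence negative definite. So $B=\Theta$.

**(3) A contraction.** Contract $(-1)$-curves orthogonal to $W$ until none is left. Let $\pi:S\to S'$ be the resulting morphism, $K'$ the canonical class of $S'$, and $W',C'$ the images of $W,C$. Then $W=\pi^*W'$. Put $\varrho=9-K'^2$, so that $S'$ has Picard number $\varrho+1$. We claim that
$$W'\cdot C'\le6\sigma+6\varrho. \tag{9}$$

An exceptional curve which meets $\operatorname{supp}W$ lies in $\operatorname{supp}W$. So no curve of a string meeting $C$ is contracted before the adjacent component of $\Theta$. If that component is contracted, it is idle.

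For each string of kind (b), consider its curve adjacent to $\Gamma$. At most $\varrho$ of these curves survive on $S'$, because curves orthogonal to $W'$ are linearly independent by the Hodge index theorem. For a given idle $\Gamma$, at most two of them are contracted. Indeed, they all pass through one point once $\Gamma$ is contracted, and an exceptional divisor has normal crossings.

Now count the contributions to $W\cdot C$.

- A transversal component $B_i$ contributes at most $W_i(W\cdot B_i)$, by Lemma 3(ii).
- A point of $C$ on a hub $B_i$, or on a string attached to it, contributes at most $W_i$. Charge it to the corresponding contact of $B_i$.
- A string of kind (b) contributes $6$. Those whose curve adjacent to $\Gamma$ survives give at most $6\varrho$. The others give at most $12$ for each idle component. Charge this to its assigned contact.

Each contact of a hub $B_i$ is charged at most $2W_i$. Thus (7) gives (9).

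**(4) The curve $C'$ has at most $\sigma$ singular points.** A singular point of $C'$ is the image of a connected component $Z$ of the exceptional locus. This $Z$ meets $C$. It also meets $B$, since otherwise $X$ would be holomorphic near $\pi(Z)$.

If $Z$ meets $\operatorname{supp}W$, it lies in $\operatorname{supp}W$. It then contains a curve of a string meeting $C$. Since $Z$ contains a $(-1)$-curve, it is not contained in that string. So $Z$ contains an idle component.

Otherwise $Z$ meets a twig component with $W_j=0$. On this twig put $a_0=1$ and $W_0=0$, and give the root the index $k+1$. Then
$$b_ja_j=a_{j-1}+a_{j+1},\qquad W_j\ge6(a_j-1),\qquad W\cdot B_j=W_{j-1}+W_{j+1}-b_jW_j\ge0 .$$
The sequence $W_j$ is convex and nonnegative, so its zeros form an initial segment $j\le\ell$.

For $1\le j\le\ell$, the minimal choice in (6) gives $W\cdot B_j<b_j$, since otherwise $y_j$ could be lowered. The relations above give $W\cdot B_j\ge6(b_j-2)$. Hence $b_j=2$ for these $j$, with $W\cdot B_j=0$ for $j<\ell$ and $W\cdot B_\ell=1$.

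The curve $B_\ell$ survives on $S'$, so $Z$ meets a surviving $B_j$ with $j\le\ell$. If $j<\ell$, the image of $B_j$ has negative square and negative intersection with $K'$. It would be a $(-1)$-curve orthogonal to $W'$, which is impossible. So $Z$ meets $B_\ell$.

The image of the $(-2)$-curve $B_\ell$ has square at most $1/\sigma<1$. Therefore at most two such $Z$ meet this twig. The root of the twig is not a fork, so it is a hub.

Altogether there are at most two singular points for each contact of a hub. The claim follows from (8).

**(5) The canonical degree of $C'$.** We use the logarithmic Bogomolov–Miyaoka–Yau inequality [18], [19, Theorem 0.1]: if $D$ has simple normal crossings on a smooth projective surface $\tilde S$ and a multiple of $\tilde K+D$ is effective, then
$$(\tilde K+D)^2\le3\,e(\tilde S\setminus D),$$
where $e$ is the Euler number. Its use to bound canonical degrees is familiar from work on bounded negativity [20].

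Let $D$ be the reduced total transform of $C'$ on its minimal simple normal crossing resolution. Since $D$ contains an elliptic curve, $\tilde K+D$ is effective. Let $m_z$ be the multiplicity and $r_z\le m_z$ the number of branches at a singular point $z$ of $C'$.

Blowing up a point of multiplicity $m\ge2$ on a reduced divisor raises $K\cdot(K+D)$ by $m-2$. With adjunction and Noether's formula, this gives
$$\tilde K\cdot(\tilde K+D)\ge K'^2+K'\cdot C'+\sum(m_z-2),$$
$$D\cdot(\tilde K+D)=2\sum(r_z-1),\qquad e(\tilde S\setminus D)=12-K'^2+\sum(r_z-1).$$
Hence $K'\cdot C'\le4\varrho+\sum(r_z-m_z+1)$. By part (4) and adjunction,
$$K'\cdot C'\le4\varrho+\sigma,\qquad C'^2\ge-(4\varrho+\sigma). \tag{10}$$

**(6) The degree of $C$.** A class of nonnegative square which meets some nef class positively meets every nef class nonnegatively, also after pull-back. On $S_0$, the pull-backs of $K'$ and $W'$ are at most $K$ and $6\Delta$, while the pull-back of $C'$ is at least $C$.

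Suppose first that $M=K'+W'$ is not nef. By the cone theorem it is negative on a $K'$-negative extremal ray. This ray is not spanned by a $(-1)$-curve, since $W'$ has degree at least one on every such curve. So $S'$ is the plane or a Hirzebruch surface. Then $\varrho\le1$, $C'^2\ge0$ and $W'\cdot C'\le7\sigma$. It follows that $(14W'-C')^2\ge0$ and $(14W'-C')\cdot W'>0$. By (5), $N\le84\delta$.

Suppose now that $M$ is nef, and put $A=M+2W'$. We have
$$2M\cdot W'=M^2-K'^2+\sigma\ge\varrho+\sigma-9 .$$
Since $\sigma\ge6$,
$$A^2\ge4M\cdot W'+4\sigma\ge2\varrho+6\sigma-18\ge2\varrho+3\sigma .$$
From (9) and (10),
$$A\cdot C'\le22\varrho+19\sigma\le11A^2,\qquad C'^2\ge-2A^2 .$$
Therefore $(23A-C')^2\ge(529-506-2)A^2>0$ and $(23A-C')\cdot A>0$. As $A=K'+3W'$, formula (5) gives
$$N\le23(18\delta-3)<414\,\delta .$$
This proves Theorem 2. ∎

### 3.5 The method

*Step 1:* Put $\xi=x-\omega t$ and write the traveling wave equation in the form (4), treating integration constants as parameters.

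*Step 2:* Put $N_0=414\delta$, or $N_0=6$ if the system is quadratic.

*Step 3:* With unknown polynomials $R,U_i,V_i$ of degree at most $N_0$ and unknown invariants $g_2,g_3$, set
$$F=\frac{U_1(\wp)+V_1(\wp)\wp'}{R(\wp)},\qquad G=\frac{U_2(\wp)+V_2(\wp)\wp'}{R(\wp)}. \tag{11}$$

*Step 4:* Substitute (11) into (4), clear denominators and reduce by $\wp'^2=4\wp^3-g_2\wp-g_3$. Solve the resulting algebraic equations, keeping the nonconstant solutions with $R\ne0$, $T(F,G)\not\equiv0$ and $g_2^3\ne27g_3^2$.

**Corollary.** *These steps give all elliptic solutions of (4). For fixed degrees, the coefficients for which an elliptic solution exists form a constructible set, which can be computed by elimination.*

*Proof.* Let $\xi_j$ be the nonzero poles of the pair in $\mathbb C/\Lambda$, with orders $m_j$. Take $R=\prod(\wp-\wp(\xi_j))^{m_j}$. Then $\deg R\le N$, and $RF$ and $RG$ have poles only at the origin, of order at most $2N$. So the solution has the form (11), since $N\le N_0$. The second statement follows by elimination of quantifiers over $\mathbb C$. ∎

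## 4 Solutions of KdV type equations

We first free one coefficient in (1):
$$F'=pFG,\qquad G'=q+sG^2-rF,\qquad pr\ne0. \tag{12}$$
Then $G''=(2s+p)GG'-psG^3-pqG$, and the possible residues of $G$ are $-1/s$ and $-2/p$. By the proof of Lemma 1, an elliptic solution requires their ratio to be $-1$, $-2$ or $-\frac12$.

Thus (12) has elliptic solutions only for $s=-p$, $-p/2$ and $-p/4$. All three values occur, with $F=(q+sG^2-G')/r$ and

| $s$ | $G$ | Invariants |
|---|---|---|
| $-p$ | $\dfrac{12\wp'}{p(12\wp-pq)}$ | $g_2=p^2q^2/12$, $g_3$ free |
| $-p/2$ | $\dfrac{6\wp'}{p(6\wp-pq)}$ | $g_2$ free, $g_3=p^3q^3/54-pq\,g_2/6$ |
| $-p/4$ | $\dfrac{-24\wp'}{p(12\wp-pq)}$ | $g_2=p^2q^2/12$, $g_3$ free |

The first and third rows are instances of (3). For the second, put $e=pq/6$, which is a root of $4z^3-g_2z-g_3$. Then $w=\wp'/(\wp-e)$ satisfies $w'+w^2/2=4\wp+2e$, so $G=w/p$ and $F=-4(\wp-e)/(pr)$ solve (12).

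(1) For the KdV equation $u_t+6uu_x+u_{xxx}=0$, take $s=-p$. Then $F=(pq-12\wp)/(2pr)$, and the linear expansion
$$u=\frac{\omega-pq}{6}+\frac{pr}{3}F=\frac\omega6-2\wp(x-\omega t-\xi_0,g_2,g_3)$$
has two independent invariants. This is the classical general nonconstant traveling wave, since $\varphi=\omega/12-u/2$ satisfies $\varphi''=6\varphi^2+\text{const}$. The solutions in [2] belong to its degenerate part $g_2^3=27g_3^2$.

(2) More generally, let $f$ and $T\ne0$ be polynomials, and consider
$$u_t+\bigl(f(u,u_x)+T(u,u_x)\,u_{xx}\bigr)_x=0 .$$
This class contains the Gardner and KdV–Burgers equations and their versions with nonlinear dissipation or dispersion. Its traveling waves with $T(u,u')\not\equiv0$ satisfy
$$F'=G,\qquad G'=\frac{\omega F+k-f(F,G)}{T(F,G)},$$
where $k$ is an integration constant. The single ansatz (11) gives all of them that are elliptic, for every speed and every value of the coefficients and of $k$. If $T=1$ and $\deg f=d\ge2$, each has at most $414(d-1)$ poles in a period parallelogram.

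## 5 Conclusions

We have classified the coupled Riccati equations with elliptic solutions and bounded the order of the elliptic solutions of every planar rational system. Three examples show how far the bound can be improved or extended.

(1) *Linear growth is necessary.* In family IV with $e=c=0$, put $y=F+G$ and $z=F-2G$. Then $3y'=y(y+2z)$ and $3z'=-z(5y+z)$. The elliptic trajectories are the sextics $zy^2(2y+z)^3=h\ne0$. In the coordinates $(z,\ y+z^k)$ the system has degree $2k$, and these curves have degree $5k+1$. So for even $d$ the largest possible order lies between $\frac52d+1$ and $414(d-1)$. It equals $6$ for $d=2$. We have not determined it for $d>2$, and we do not expect the constant $414$ to be sharp.

(2) *Degenerate solutions admit no such bound.* The quadratic system $F'=nFG$, $G'=1-G^2$ has the solution $(\cosh^n\xi,\tanh\xi)$ for every positive integer $n$. The degree of its trajectory is at least $n$.

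(3) *Three equations admit no such bound.* Adjoin $Z'=nZG$ to family II. The resulting quadratic system has an elliptic solution with $Z=F^n$, whose order is at least $2n$.
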